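\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[a4paper,margin=2.6cm]{geometry}

\newcommand{\bk}{\mathbf{k}}
\newcommand{\calu}{\mathcal{U}}
\newcommand{\calk}{\mathcal{K}}
\newcommand{\ga}{\mathfrak{a}}
\newcommand{\gb}{\mathfrak{b}}
\newcommand{\Sg}{\mathfrak{S}}
\newcommand{\Der}{\operatorname{Der}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Her}{\operatorname{Her}}
\newcommand{\fr}[1]{\langle #1\rangle}
\newcommand{\pf}{\noindent{\bf Proof.}\ }
\newcommand{\fin}{\ $\Box$\medskip}

\newtheorem{theorem}{THEOREM}
\newtheorem{lemma}{LEMMA}
\newtheorem{proposition}{PROPOSITION}
\newtheorem{corollary}{COROLLARY}

\begin{document}

\begin{center}
{\LARGE\bf Whitehead lemmas in all degrees\\[2mm] for Jordan algebras}\\[6mm]
Claude. Autonomous unpublished manuscript
\end{center}

\begin{abstract}
We prove that the Quillen cohomology of a separable Jordan algebra over a field
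of characteristic different from $2$ vanishes in every degree $n\geq 2$, with
arbitrary coefficients. We deduce that the cohomology of Jordan matrix algebras
is given by the Hochschild or the Andr\'e--Quillen cohomology of their
coordinates. We also show that, in characteristic $0$, no $N$-complex of
multilinear cochains computes Jordan cohomology, in particular none with $d^3=0$.
\end{abstract}

\section{Introduction}

This paper is about the higher cohomology of Jordan algebras. Its main result is
that
\[
H^n(S,M)=0\qquad\mbox{for all } n\geq 2
\]
for every separable Jordan algebra $S$ and every $S$-module $M$. Here $H^n$ is
the cohomology of Barr--Beck and Quillen \cite{BB}, \cite{Q1}, \cite{Q2},
numbered so that $H^2$ classifies extensions. It is the theory which gives
Hochschild cohomology for associative algebras and Chevalley--Eilenberg
cohomology for Lie algebras. The ground field $\bk$ is always of characteristic
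different from $2$.

The case $n=2$ is the second Whitehead lemma of Albert, Penico and Taft
\cite{Alb}, \cite{Pen}, \cite{Jac}. To our knowledge no case $n\geq 3$ was
known. Other higher groups have been defined by Gerstenhaber and Glassman by
means of extensions of modules \cite{Ger}, \cite{Gla}, and by Chu and Russo by
means of Lie algebras \cite{CR}; they should not be confused with the present
ones. For Quillen cohomology the available explicit complex stops at the
linearized Jordan identity, see \cite{Coll}. Moreover the free Jordan algebras
out of which resolutions are made are poorly understood: the conjectural formula
of \cite{KM} for their dimensions turned out to be false \cite{DH}. Our starting
point is the last section of \cite{D-V}, where Dubois-Violette suggests that a
good cohomology for Jordan algebras should come from a complex with $d^3=0$,
because the Jordan identity is cubic in the product. We shall see that a
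$3$-complex of multilinear cochains cannot compute Quillen cohomology, and that
the latter can nevertheless be computed, without any explicit resolution.

In Section 2 we fix the notation and list the classical results that we use.

In Section 3 we prove the main technical result. Under suitable finiteness
conditions, a free simplicial Jordan algebra does not change its homotopy type
when it is completed along an element which is homotopic to zero (Theorem 1).
For commutative rings this is the familiar fact that a Koszul complex is
insensitive to completion. For Jordan algebras the face maps are not linear over
the rings in which one has to complete, and the Peirce decomposition is used to
overcome this.

In Section 4 we show that, over an algebraically closed field, a homomorphism
from a separable algebra to $\pi_0$ of a simplicial algebra can be made strict,
in a way which is unique up to homotopy (Theorem 2). The vanishing theorem
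follows (Theorem 3). For separable associative algebras such rigidity statements
are known, see \cite{Ram}; they rest on the bar construction, which has no
counterpart here.

In Section 5 we show that cohomology may be computed relatively to any separable
subalgebra (Theorem 4). We then compute the cohomology of hermitian matrix
algebras, of full matrix algebras and of the Albert algebra over arbitrary
coordinate algebras (Theorem 5).

In Section 6 we return to $N$-complexes and mention what remains open.

\section{Simplicial Jordan algebras}

Unless otherwise stated an {\sl algebra} is a Jordan algebra over $\bk$.
Algebras and homomorphisms need not be unital, and $J^1=\bk 1\oplus J$ is the
unital hull of $J$. A {\sl module} is a Jordan bimodule, that is a left module
over the universal multiplication envelope $\calu(J)$. The latter is generated
by $1$ and the multiplications $L_x$, and we put $U_x=2L_x^2-L_{x^2}$. One has
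\begin{gather}
[L_{xy},L_z]+[L_{yz},L_x]+[L_{zx},L_y]=0,\label{cyc}\\
L_{x^2y}=L_{x^2}L_y+2L_{xy}L_x-2L_xL_yL_x,\label{red}\\
[[L_x,L_y],L_z]=L_{x(yz)-y(xz)}.\label{der}
\end{gather}
For a vector space $X$ we denote by $J\fr{X}$ the coproduct of $J$ and of the
free algebra on $X$. It is graded by the degree in $X$, with $J$ in degree $0$
and $\calu(J)\otimes X$ in degree $1$, and its formation commutes with
extensions of $\bk$. An algebra is {\sl separable} if it is finite-dimensional
and becomes semisimple over the algebraic closure of $\bk$. For an algebra $D$
with involution $x\mapsto\bar x$ we write $\Her_r(D)$ for the hermitian
$r\times r$ matrices with the symmetrized product.

We use the following classical results. They can be found in \cite{Jac}; the
last one is the theorem of \cite{Jac2}.

\begin{itemize}
\item[$(J_1)$] {\sl Peirce decomposition.} For an idempotent $e$ the operator
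$L_e$ is diagonalizable with eigenvalues among $1,\frac12,0$. The eigenspaces
$J_1(e)$ and $J_0(e)$ are subalgebras and $J_1(e)J_0(e)=0$. Let $J_{ij}$ be the
Peirce spaces of orthogonal idempotents $e_i$ with sum $1$. If $x\in J_{ii}$,
$y\in J_{jj}$ and $i\neq j$, then $L_x$ commutes with $L_{e_i}$ and $L_y$, and
$2L_{x^n}=(2L_x)^n$ on $J_{ij}$. If $v^2=1$, then $L_v^3=L_v$ and $U_v$ is an
involutive automorphism.

\item[$(J_2)$] If $J$ is finite-dimensional, so is $\calu(J)$. A surjection onto
a separable algebra splits if its kernel has square zero. Over an algebraically
closed field it also splits if its source is finite-dimensional.

\item[$(J_3)$] {\sl Shirshov--Cohn.} An algebra generated by $1$ and two
elements is special: it embeds in an associative algebra endowed with the
symmetrized product.

\item[$(J_4)$] Over an algebraically closed field a separable algebra is a
product of copies of $\bk$, of spin factors $\bk1\oplus V$ with $\dim V\geq2$,
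and of algebras $\Her_r(K)$, where $r\geq3$, $K$ is a composition algebra, and
$r=3$ if $\dim K=8$.

\item[$(J_5)$] {\sl Coordinatization.} Let $r\geq3$. The functor
$D\mapsto\Her_r(D)$ is an equivalence onto the category of unital algebras
equipped with a unital homomorphism from $\Her_r(\bk)$. For $r\geq4$, $D$ runs
over the unital associative algebras with involution. For $r=3$, it runs over
the unital alternative algebras with involution whose symmetric elements lie in
the nucleus.

\item[$(J_6)$] An algebra which contains the split Albert algebra $\mathbb A$
and has the same unit is the tensor product of $\mathbb A$ and of its centre.
\end{itemize}

Simplicial algebras form a simplicial model category in which all objects are
fibrant \cite[II.4]{Q1}. Ordinary algebras are regarded as constant simplicial
algebras. A map $A\to B$ is a {\sl free extension} if $B_p=A_p\fr{X_p}$, where
$X_p$ has a basis consisting of the degeneracies $\sigma^*x$ of a set of
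{\sl generators} $x$ ($x\in B_i$ and $\sigma:[p]\to[i]$ surjective). Every map
is a free extension followed by a trivial fibration. A weak equivalence between
free extensions of $A$ is a simplicial homotopy equivalence under $A$. We shall
often use that a functor applied in each degree preserves simplicial homotopies.

\begin{lemma}
Every free extension of $A$ is a filtered union of free extensions with finitely
many generators. If $B$ has finitely many generators, one can give them positive
weights in such a way that the monomials of weight $\leq w$ span a simplicial
subspace for each $w$, the elements of $A$ having weight $0$, and that the
associated graded algebra is $A\fr{X}$ for a simplicial vector space $X$ which is
finite-dimensional in each degree.
\end{lemma}

\pf The faces of a generator involve finitely many generators, all of lower
degree. This gives the first assertion. For the second, choose by induction on
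the degree the weight of $x$ to be larger than the weights of all monomials in
its faces, and give the same weight to its degeneracies. A face of $\sigma^*x$
is then either of the form $\sigma'^*x$ or of smaller weight.\fin

A {\sl free resolution} of an algebra $J$ is a weak equivalence $P\to J$ where
$P$ is a free extension of $0$. If $M$ is a $J$-module, the derivations
$\Der(P,M)$ form a cosimplicial vector space, and one puts
\[
H^n(J,M)=H^{n-1}(\Der(P,M)),\qquad n\geq1 .
\]
Thus $H^1(J,M)=\Der(J,M)$ (we do not divide by inner derivations) and $H^2(J,M)$
is the classical group of square-zero extensions. Equivalently, $H^n(J,M)$ is
the set of homotopy classes of maps $P\to J\ltimes K(M,n-1)$ over $J$, where
$K(M,n-1)$ is the Eilenberg--Mac Lane simplicial module \cite[II.5]{Q1}.

\section{Completion along a central element}

In this section $\bk$ is algebraically closed. Let $R$ be an
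$\mathbb N$-graded algebra and let $t\in R$ be homogeneous of positive degree.
We say that $(R,t)$ is {\sl admissible} if the following conditions hold.

\begin{itemize}
\item[$(C_1)$] $(tx)y=t(xy)$ for all $x,y\in R$, and $R$ is a finitely generated
$\bk[t]$-module.
\item[$(C_2)$] $L_t$ and $L_{t^2}$ are central in $\calu(R)$.
\end{itemize}

We fix an admissible pair and write $\calu=\calu(R)$. Let
$\Lambda=\bk[a+b,ab]$ be the ring of symmetric polynomials in two variables and
let $\Lambda_+=(a+b,ab)$. We map $\Lambda$ to the centre of $\calu$ by
$a+b\mapsto2L_t$ and $ab\mapsto U_t$. A closed point of $\Lambda$ is an
unordered pair $\{\alpha,\beta\}$ of elements of $\bk$, which we call its
{\sl entries}. The entries of a family of pairs are the entries of its members.
Supports of modules are regarded as sets of closed points.

By (\ref{red}) and $(C_2)$ one has
\begin{equation}\label{rec}
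L_{t^2r}=(a+b)L_{tr}-ab\,L_r\qquad(r\in R^1).
\end{equation}
Hence, for $g\in\bk[T]$, the elements $g(a)+g(b)$ and $g(a)g(b)$ map to
$2L_{g(t)}$ and $U_{g(t)}$. We denote by $\ga_g$ the ideal of $\Lambda$ that they
generate. Its zeros are the pairs of roots of $g$.

\begin{lemma}
$(i)$ The $\Lambda$-module $\calu$ is finitely generated.\\
$(ii)$ Let $M$ be a finite-dimensional $R$-module and let $g\in\bk[T]$ vanish at
all entries of its support. Then $g(t)^jR^1$ annihilates $M$ for large $j$.
\end{lemma}

\pf By (\ref{rec}), $\calu/\Lambda_+\calu$ is a quotient of $\calu(R/t^2R^1)$,
which is finite-dimensional by $(C_1)$ and $(J_2)$. The graded Nakayama lemma
gives $(i)$. Let $\bar\Lambda$ be the image of $\Lambda$ in
$\mathrm{End}(M)$ and let $r\in R^1$. By (\ref{rec}) the $\bar\Lambda$-linear map
$T^i\mapsto L_{t^ir}$ factors through $\bar\Lambda[T]/(T^2-(a+b)T+ab)$. In this
ring $g$ is nilpotent, which gives $(ii)$.\fin

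For $n\geq1$ let $E_R(n)$ be the part of $R\fr{z_1,\dots,z_n}$ which is linear in
each $z_i$. It is a module over $\Lambda\otimes\Lambda^{\otimes n}$. The first
factor, called the {\sl output}, acts by multiplication. The other factors,
called the {\sl inputs}, act by the substitutions $z_i\mapsto\lambda z_i$.

Let $\gb_1,\dots,\gb_n$ be ideals of finite codimension in $\Lambda$. Divide
$R\fr{z_1,\dots,z_n}$ by the ideal generated by the $\gb_iz_i$ and by the
monomials in which some $z_i$ is repeated. The quotient has the form
\[
A=R\oplus M,\qquad M=\bigoplus_{\emptyset\neq\omega\subset\{1,\dots,n\}}M_\omega ,
\]
where $M_\omega$ is multilinear in the $z_i$, $i\in\omega$. Its top component
$M_{\rm top}=M_{\{1,\dots,n\}}$ is the quotient of $E_R(n)$ by the ideals $\gb_i$
acting in the respective inputs.

\begin{lemma}
$E_R(n)$ is finitely generated over the ring $\Lambda^{\otimes n}$ of the inputs.
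In particular $M$ is always finite-dimensional.
\end{lemma}

\pf Take $\gb_i=\Lambda_+$ for all $i$. Then $A$ inherits the grading of $R$,
with the $z_i$ in degree $0$. By the graded Nakayama lemma it is enough to show
that each $M_\omega$ is finite-dimensional, and we do so by induction on the size
of $\omega$. If $\omega$ has one element, then $M_\omega=\calu/\Lambda_+\calu$.
Otherwise $M_\omega$ is generated as a $\calu$-module by finitely many products
$m'm''$ with $m'\in M_{\omega'}$, $m''\in M_{\omega''}$ and
$\omega=\omega'\sqcup\omega''$. Being graded and finite-dimensional,
$M_{\omega'}$ and $M_{\omega''}$ are annihilated by all $t^j$ with $j\geq j_0$,
for some $j_0\geq1$. Let $j\geq2j_0$. Identity (\ref{cyc}) with $x=t^{j_0}$,
$y=t^{j-j_0}$ and $z=m'$ gives $[L_{t^j},L_{m'}]=0$, so that $t^j(m'm'')=0$.
Therefore $m'm''$ is annihilated by $\ga_g$ with $g=T^{2j_0}$. This ideal has
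finite codimension, so $\calu\cdot(m'm'')$ is finite-dimensional by Lemma 2.\fin

The next lemma says that the output and the inputs of a nonzero Jordan operation
are linked to one another through common entries.

\begin{lemma}
Let $Z\subset\bk$. Suppose that, for each $i$, the entries of the zeros of
$\gb_i$ lie either all in $Z$ or all outside $Z$, and that the first case occurs
for at least one $i$. Then all entries of the support of $M_{\rm top}$ for the
output action lie in $Z$.
\end{lemma}

\pf By Lemmas 2 and 3 there is a nonzero $g\in T\bk[T]$ which vanishes at all
entries of the support of $M$ and is such that $g(t)R^1$ annihilates $M$. Then
$g(t)R^1$ is an ideal of $A^1$ and $M$ embeds in $\bar A=A^1/g(t)R^1$. Choose
$h\in\bk[T]$ with $h^2\equiv h$ modulo $g$, equal to $1$ at the roots of $g$ which
lie in $Z$ and to $0$ at the other roots. Then $e=h(t)$ is an idempotent of
$\bar A$, and $2L_e=h(a)+h(b)$ on $M$.

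Since $L_e$ is diagonalizable, $z_i$ lies in $\bar A_1(e)$ in the first case and
in $\bar A_0(e)$ in the second. By $(C_1)$ the image of $R^1$ lies in
$\bar A_1(e)\oplus\bar A_0(e)$. This subspace is a subalgebra containing a set of
generators, so it is $\bar A$, and $\bar A_1(e)$ is an ideal. This ideal
contains one of the $z_i$, hence it contains $M_{\rm top}$. Thus
$h(\alpha)+h(\beta)=2$ on the support of $M_{\rm top}$, which forces
$\alpha,\beta\in Z$.\fin

From now on we fix a nonzero polynomial $f\in T\bk[T]$ and we put
$I_j=f(t)^jR^1$ for $j\geq1$. These are ideals of finite codimension in $R$.

\begin{corollary}
The kernels of the maps $E_R(n)\to E_{R/I_j}(n)$ define the same topology as the
powers of the ideal of $\Lambda\otimes\Lambda^{\otimes n}$ generated by the $n+1$
copies of $\ga_f$.
\end{corollary}

\pf The module $E_{R/I_j}(n)$ is annihilated by each copy of $\ga_{f^j}$, and
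this ideal contains a power of $\ga_f$. Conversely, take $\gb_i=\ga_f^s$ for all
$i$ and let $Z$ be the set of roots of $f$. By Lemma 4, applied to each
$M_\omega$, and by Lemma 2, $I_j$ annihilates $M$ for large $j$. Then $I_j$ is an
ideal of $A$ which meets $M$ trivially. Hence $E_R(n)\to M_{\rm top}$ factors
through $E_{R/I_j}(n)$.\fin

For a finite-dimensional vector space $X$ we define the {\sl completion} of
$R\fr{X}$ degree by degree in $X$:
\[
R\fr{X}^\wedge=\bigoplus_{n\geq0}\ \varprojlim_j\ \bigl((R/I_j)\fr{X}\bigr)_n .
\]
It is a subalgebra of $\varprojlim(R/I_j)\fr{X}$ and it contains
$\hat R=\varprojlim R/I_j$. For arbitrary $X$ we take the union over the
finite-dimensional subspaces. If $X$ is finite-dimensional, a homomorphism
$R\fr{X}\to R\fr{X'}$ under $R$ multiplies degrees at most by a constant, so it
induces a homomorphism of the completions. Completion is therefore a functor,
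and every free extension $B$ of $R$ has a completion $\hat B$, which is a
simplicial algebra under $\hat R$.

\begin{theorem}
Let $B$ be a free extension of $R$ such that $f(t)$ vanishes in $\pi_0B$. Then
$B\to\hat B$ is a weak equivalence.
\end{theorem}

We first treat a special case. The ring $\calu$ is noetherian by Lemma 2, so
there is a resolution
\[
\cdots\to Y_3\to Y_2\to Y_1\stackrel{\varepsilon}{\to}I_1\to0
\]
by finitely generated free $\calu$-modules. Let $Y$ be the complex with $Y_i$ in
degree $i\geq1$. For $j\geq1$ let $Y^{(j)}$ be obtained from $Y$ by adding $R$ in
degree $0$, with last differential $f(t)^{j-1}\varepsilon$. The image of this
differential is $I_j$. If $\calk$ is the Dold--Kan functor, then
$\calk(Y)_p=\calu\otimes W_p$ with $W_p$ finite-dimensional, and
$\calk(Y^{(j)})_p=R\oplus(\calu\otimes W_p)$. The latter is the part of degree
$\leq1$ of $R\fr{W_p}$, and its simplicial operators extend uniquely to
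homomorphisms. We obtain a free extension $Q=Q^{(j)}$ of $R$ with
$Q_p=R\fr{W_p}$. A map $Q\to B$ under $R$ is the same thing as a $\calu$-linear
chain map from $Y^{(j)}$ to the normalized complex of $B$ which extends
$R\to B_0$.

\begin{lemma}
If $B$ is a free extension of $Q$, then $B\to\hat B$ is a weak equivalence.
\end{lemma}

\pf Completion commutes with the filtered union of Lemma 1. It also commutes with
passing to the associated graded algebra in that lemma, because $\hat B_p$ is the
direct sum of the completions of the multihomogeneous components of $B_p$. We may
therefore assume that $B=Q\fr{X}$, where $X$ is a simplicial vector space which is
finite-dimensional in each degree.

Fix $n\geq0$ and let $C$ be the part of $B$ of degree $n$ in $X$. It is a
simplicial direct summand of $B$, and we have to show that $C\to\hat C$ is a weak
equivalence. Write $C_p=\bigoplus_m\Phi^m_p$, where $m$ is the degree in $W_p$.
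The simplicial operators do not increase $m$. Thus $C$ has an increasing
filtration whose graded pieces are simplicial vector spaces $\Phi^m$. Each
$\Phi^m$ is obtained by applying a functor in each degree to the pair
$(X,\calk(Y))$.

Let $\Gamma^n$ be the ring of symmetric tensors in $\Lambda^{\otimes n}$. It is
spanned by the tensors $\lambda^{\otimes n}$, its points are the unordered
families of $n$ pairs, and $\Lambda^{\otimes n}$ is finite over it. Put
\[
G=\Lambda\otimes\Gamma^n,\qquad G_m=\Lambda\otimes\Gamma^n\otimes\Gamma^m ,
\]
and let $\hat G$ and $\hat G_m$ be the completions of these noetherian rings along
the finite sets of points whose entries are all roots of $f$. Substitution gives a
surjection
\begin{equation}\label{sub}
E_R(n+m)\otimes X_p^{\otimes n}\otimes W_p^{\otimes m}\longrightarrow\Phi^m_p .
\end{equation}
The action of $G_m$ on $E_R(n+m)$ descends to $\Phi^m_p$. Indeed $\Lambda$ acts by
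multiplication, $\lambda^{\otimes n}$ by the endomorphism $x\mapsto\lambda x$
($x\in X_p$), and $\lambda^{\otimes m}$ by the endomorphism $w\mapsto\lambda w$
($w\in W_p$). This description shows that $C$ is a simplicial $G$-module and that
$\Phi^m$ is a simplicial $G_m$-module.

By Lemma 3 each $\Phi^m_p$ is finitely generated over $G_m$. The ideal generated by
$I_j$ is spanned by the monomials with a factor in $I_j$, so the topology for which
$\Phi^m_p$ is completed is the quotient topology under (\ref{sub}). By Corollary 1
the completion of $\Phi^m_p$ is therefore $\hat G_m\otimes_{G_m}\Phi^m_p$. If
$n=m=0$, then $\Phi^0_p=R$, on which $\Lambda$ acts through $a=b=t$, and these two
assertions are immediate. We now show that both maps
\[
C\longrightarrow\hat G\otimes_GC\longrightarrow\hat C
\]
are weak equivalences.

{\sl The first map.} Put $g=f^j$, where $Q=Q^{(j)}$. There is an element
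$y\in Q_1$ with faces $g(t)$ and $0$. Using $L_y$ and $U_y$, one finds for each
$\lambda\in\ga_g$ an element $u\in\calu(Q_1)$ with faces $\lambda$ and $0$. For
$\sigma\in\Delta^1_p$, the multiplications by $\sigma^*u\in\calu(Q_p)$ form a
homotopy on $C$ between $\lambda$ and $0$. The endomorphisms of $B_p$ which fix
$Q_p$ and send $x\in X_p$ to $(1+\sigma^*u)x$ form a homotopy between
$(1+\lambda)^{\otimes n}$ and $1$. Thus $\pi_*C$ is annihilated by the elements
$\lambda\otimes1$ and $1\otimes((1+\lambda)^{\otimes n}-1)$ of $G$, for all
$\lambda\in\ga_g$. If a pair is not a zero of $\ga_g$, some $\lambda\in\ga_g$ takes
the value $-1$ at it. Hence all entries of a common zero of these elements are
roots of $f$. So $\pi_*C$ is annihilated by a power of the ideal defining $\hat G$.
Since $\hat G$ is flat over $G$, the first map is a weak equivalence.

{\sl The second map.} It preserves the filtrations by $m$, so we may pass to the
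graded pieces. By flatness it is enough to prove that
\begin{equation}\label{two}
\hat G\otimes_GH\longrightarrow\hat G_m\otimes_{G_m}H
\end{equation}
is bijective for the finitely generated $G_m$-module $H=\pi_i\Phi^m$. We may assume
$m\geq1$.

The element $(a-b)^2$ acts as $4(L_{t^2}-L_t^2)$, so it annihilates $I_1$. For
$\lambda\in(a-b)^2\Lambda$, multiplication by $1+\lambda$ on the projective
resolution $Y$ is therefore homotopic to the identity. The same is true on
$\calk(Y)$, so $(1+\lambda)^{\otimes m}-1$ annihilates $H$. As above, it follows
that the last $m$ pairs of a point in the support of $H$ are diagonal. By
(\ref{sub}) such a point is the image of a point
\[
(p_0;\ p_1,\dots,p_n;\ \{c_1,c_1\},\dots,\{c_m,c_m\})
\]
in the support of $E_R(n+m)$. We claim that each $c_l$ is an entry of one of
$p_0,\dots,p_n$. Suppose that it is not an entry of $p_1,\dots,p_n$. Then Lemma 4
applies to $Z=\{c_l\}$ and to the maximal ideals of the $n+m$ input pairs, and it
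gives $p_0=\{c_l,c_l\}$. This proves the claim.

Let $\Sigma$ be the variety of all points of the displayed form which have the
property of the claim. On $\Sigma$ each $c_l$ satisfies the monic equation
$\prod_{s=0}^n(c_l-a_s)(c_l-b_s)=0$, where $p_s=\{a_s,b_s\}$. So $\Sigma$ is finite
over $\mathrm{Spec}\,G$, and hence so is the support of $H$. It follows that $H$ is
finitely generated over $G$. Moreover, if the entries of $p_0,\dots,p_n$ are roots
of $f$, then so are the $c_l$. The ideals defining $\hat G$ and $\hat G_m$
therefore define the same topology on $H$, and both sides of (\ref{two}) are the
completion of $H$ for this topology.\fin

\noindent{\bf Proof of Theorem 1.} We first construct, for each $j\geq1$, a
$\calu$-linear chain map $\varphi$ from the part of degree $\leq j$ of $Y^{(j)}$ to
the normalized complex of $B$, where $\varphi_0$ is the given map $R\to B_0$. For
$j=1$ this is possible because $I_1$ vanishes in $\pi_0B$ and $Y_1$ is free.
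Suppose that it is done for $j$. The element $L=L_{f(t)}$ is central in $\calu$,
and it annihilates the $\pi_0B$-module $\pi_jB$. Hence $L\varphi_jd$ maps $Y_{j+1}$
to boundaries, and it can be written $d\varphi_{j+1}$. Then
$(\varphi_0,L\varphi_1,\dots,L\varphi_j,\varphi_{j+1})$ is the required map for
$j+1$.

Let $Q'\subset Q^{(j)}$ be the free extension of $R$ on the generators of degree
$\leq j$. We have obtained a map $Q'\to B$. Factor it as a free extension
$Q'\to B'$ followed by a weak equivalence $B'\to B$. The pushout of $B'$ along
$Q'\to Q^{(j)}$ is a free extension of $Q^{(j)}$ which coincides with $B'$ in
degrees $\leq j$. By Lemma 5, $\pi_iB'\to\pi_i\hat B'$ is bijective for $i<j$. Now
$B'\to B$ is a simplicial homotopy equivalence under $R$, so $\hat B'\to\hat B$ is
a simplicial homotopy equivalence too. Therefore $\pi_iB\to\pi_i\hat B$ is
bijective for $i<j$, and $j$ is arbitrary.\fin

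\section{Separable algebras}

Until Theorem 3 the field $\bk$ remains algebraically closed. In order to apply
Theorem 1 we build a separable algebra by adjoining one element at a time.

\begin{lemma}
A separable algebra $S$ has a chain of separable subalgebras
$0=S_0\subset S_1\subset\dots\subset S_l=S$ with the following property. For any
two consecutive terms $S'\subset S''$ there are an admissible pair $(R,t)$ and a
surjection $\rho:R\to S''$ such that, if $C\to\bar C$ is a surjection of algebras
and $\varphi:S''\to\bar C$ is a homomorphism whose restriction to $S'$ lifts to
$C$, then $\varphi\rho$ lifts to $C$.
\end{lemma}

\pf Let $S_1$ be spanned by a complete set of orthogonal primitive idempotents
$e_1,\dots,e_s$ of $S$. For the first step take the free algebra $R=t\bk[t]$, for
which $\calu(R)$ is commutative, and put $\rho(t)=\sum\alpha_ie_i$ with distinct
nonzero $\alpha_i$.

By $(J_4)$ one can go from $S_1$ to $S$ by inclusions
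$S'=S^\circ\times A\subset S^\circ\times A'=S''$, where $A\subset A'$ is of one of
the following types:
\begin{itemize}
\item[$(a)$] $\Her_m(\bk)\times\bk\subset\Her_{m+1}(\bk)$, with $m\geq1$;
\item[$(b)$] an inclusion of spin factors
$\bk1\oplus V\subset\bk1\oplus V\oplus\bk v'$, with $v'^2=1$ and $Vv'=0$;
\item[$(c)$] $\Her_r(K)\subset\Her_r(K\oplus K\ell)$, with $r\geq3$, where
$K\oplus K\ell$ is the Cayley--Dickson double of an associative composition algebra
$K$ and $\ell^2=1$.
\end{itemize}
In each case $A'=A\oplus A^-$ is $\mathbb Z_2$-graded with even part $A$. Put
\[
R_A=(A\otimes\bk[\tau^2])\oplus(A^-\otimes\tau\bk[\tau^2]),\qquad
R=S^\circ\times R_A,\qquad t=(0,\tau^2).
\]
We grade $R$ by the degree in $\tau$ and we let $\rho$ be the evaluation at
$\tau=1$.

Condition $(C_1)$ is clear. To check $(C_2)$ let $z$ be $t$ or $t^2$, and let $y$
lie in one of the Peirce spaces $R_{ij}$ of $e_1,\dots,e_s$. By (\ref{der}),
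$\delta=[L_z,L_y]$ is central in $\calu(R)$. If $i\neq j$, the automorphism $U_v$
with $v=1-2e_i$ fixes $z$ and changes the sign of $y$. Hence
$\delta=U_v\delta U_v=-\delta$, and $\delta=0$. If $i=j$, then $y$ and $ze_i$ are
linear combinations of $e_i$ and of powers of $te_i$, so $L_y$ commutes with
$L_{ze_i}$. By $(J_1)$ it commutes with the other $L_{ze_k}$ as well, and again
$\delta=0$.

It remains to prove the lifting property. Fix a lift $S'\to C$. We may replace $C$
and $\bar C$ by the Peirce $1$-spaces of the image of the unit of $A$, which
annihilate the image of $S^\circ$. So we may assume that $S^\circ=0$ and that all
maps are unital. We denote elements of $A$ and their images in $C$ by the same
letters. We shall use the following remark.

$(*)$ {\sl If $v_iv_j=\delta_{ij}1$ in a unital algebra, then
$\prod_i(1-L_{v_i}^2)$ is a projection onto the space of the $x$ such that $v_ix=0$
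for all $i$.} Indeed $L_{v_i}^3=L_{v_i}$, and the operators $U_{v_i}=2L_{v_i}^2-1$
commute because the automorphism $U_{v_i}$ sends $v_j$ to $\pm v_j$.

{\sl Type $(a)$.} Let $E_{ij}$ be the matrix units. Renumber the idempotents so
that $e_i=E_{ii}$, and put $u_i=E_{i,i+1}+E_{i+1,i}$. Lift $\varphi(u_m)$ to an
element $x\in C_{m,m+1}$. The subalgebra $C'$ of $C$ generated by $A$ and $x$ is
generated by $1$ and by the two elements $\sum\alpha_ie_i$ and
$u_1+\dots+u_{m-1}+x$, where the $\alpha_i$ are distinct. By $(J_3)$ it embeds
unitally in an associative algebra $D$. In $D$ the $e_i$ are orthogonal
idempotents. Together with the elements $e_iu_ie_{i+1}$ and $e_{i+1}u_ie_i$,
$i<m$, they define a homomorphism $M_m(\bk)\times\bk\to D$ which extends $A\to C'$.

Let $\mathcal A\subset M_{m+1}(\bk[\tau])$ consist of the matrices which are even in
$\tau$ in the diagonal blocks of sizes $m$ and $1$, and odd in the two other blocks.
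For $m=1$ this is the path algebra of the oriented cycle with two vertices, and for
general $m$ it is obtained from that path algebra by replacing one vertex by
$M_m(\bk)$. Hence the homomorphism above extends to $\mathcal A\to D$, with
$\tau E_{m,m+1}\mapsto e_mxe_{m+1}$ and $\tau E_{m+1,m}\mapsto e_{m+1}xe_m$. Now
$R_A$ is the algebra of symmetric matrices of $\mathcal A$. It is generated by $A$
and $\tau u_m$, since the powers of $\tau u_m$ and $1$ already generate it as an
$A$-module. Therefore $R_A$ is mapped into $C'$, and this map lifts $\varphi\rho$
because it does so on generators.

{\sl Type $(b)$.} Choose an orthonormal basis of $V$. By $(*)$, $\varphi(v')$ has a
lift $x$ with $Vx=0$. Define a linear map $R_A\to C$ by
\[
\tau^{2i}\mapsto x^{2i},\qquad \tau^{2i}v\mapsto x^{2i}v\quad(v\in V),\qquad
\tau^{2i+1}v'\mapsto x^{2i+1}.
\]
We have to check that it is multiplicative. If a product involves at most one basis
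vector $v$, this follows from $(J_3)$: the computation takes place in an associative
algebra in which $v$ and $x$ anticommute and $v^2=1$. It remains to show that
$(x^{2i}v)(x^{2j}w)=0$ for distinct basis vectors $v$ and $w$. Consider the Peirce
decomposition for the idempotents $e_\pm=(1\pm v)/2$. Then $x,w\in C_{+-}$ and
$x^2=y_++y_-$ with $y_+\in C_{++}$, $y_-\in C_{--}$. The automorphism $U_w$ fixes
$x^2$ and exchanges $e_+$ and $e_-$, so $U_wy_+=y_-$. Since $L_wU_w=L_w$, we get
$y_+w=y_-w$. Thus the commuting operators $\sigma_\pm=2L_{y_\pm}$ on $C_{+-}$ agree
on $w$, and $(J_1)$ gives
\[
4(x^{2i}v)(x^{2j}w)=(\sigma_+^i-\sigma_-^i)(\sigma_+^j+\sigma_-^j)w=0 .
\]

{\sl Type $(c)$.} By $(J_5)$ we have $C=\Her_r(D)$, and likewise for $\bar C$, and
all maps come from homomorphisms of alternative algebras with involution. Write
$x[12]=xE_{12}+\bar xE_{21}$. Apply $(*)$, in the Peirce $1$-space of
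$E_{11}+E_{22}$, to the elements $c[12]$, where $c$ runs over an orthonormal basis of
$K$. The projection preserves $C_{12}$. So $\varphi(\ell[12])$ has a lift $x[12]$
which is annihilated by all $c[12]$. This gives $c\bar x+x\bar c=0$ for $c\in K$,
that is
\[
\bar x=-x,\qquad cx=x\bar c\quad(c\in K).
\]
Let $c,d\in K$. Since $cx+xc=(c+\bar c)x$ and $c+\bar c$ is a scalar, the linearized
alternative laws give $c(xd)=x(\bar cd)$ and $(dx)c=(d\bar c)x$. With the Moufang
identity $(xc)(dx)=x(cd)x$ we obtain the Cayley--Dickson rules
\[
c(dx)=(dc)x,\qquad(dx)c=(d\bar c)x,\qquad(cx)(dx)=(\bar dc)x^2 .
\]
The element $x^2$ is symmetric, hence in the nucleus, and it commutes with $x$ and
with $K$. Therefore $c\tau^{2i}\mapsto cx^{2i}$ and
$(c\ell)\tau^{2i+1}\mapsto(cx)x^{2i}$ define a homomorphism of algebras with
involution. Applying $\Her_r$ to it we get the required lift $R_A\to C$.\fin

We write $[P,B]$ for the set of homotopy classes of maps of simplicial algebras from
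$P$ to $B$.

\begin{theorem}
Let $S$ be a separable algebra over an algebraically closed field, let $P\to S$ be a
free resolution and let $B$ be a simplicial algebra.\\
$(i)$ For every homomorphism $\varphi:S\to\pi_0B$ there are a simplicial algebra
$B^\sharp$, joined to $B$ by a finite chain of weak equivalences, and a homomorphism
$S\to B^\sharp$ which induces $\varphi$.\\
$(ii)$ The map $[P,B]\to\Hom(S,\pi_0B)$ is bijective.
\end{theorem}

\pf $(i)$ We argue by induction along the chain of Lemma 6. Suppose that the
restriction of $\varphi$ to $S'$ lifts to $B_0$. The lemma, applied to
$B_0\to\pi_0B$, gives a map $R\to B$ which induces $\varphi\rho$. After replacing $B$
by a weakly equivalent algebra, we may assume that this map is a free extension.
Choose a nonzero $f\in T\bk[T]$ with $\rho(f(t))=0$. By Theorem 1, $B\to\hat B$ is a
weak equivalence.

The map $\rho$ factors through the finite-dimensional algebra $R/I_1$, and the kernel
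of $R/I_{j+1}\to R/I_j$ has square zero. By $(J_2)$ there are compatible sections
$S''\to R/I_j$, hence a homomorphism $S''\to\hat R\to\hat B$. The kernel of
$\hat R\to R/I_1$ is $\bk f(t)+f(t)\hat R$, so it vanishes in $\pi_0\hat B$. Therefore
this homomorphism induces the restriction of $\varphi$ to $S''$, and we continue with
$\hat B$ in place of $B$.

$(ii)$ The functor $[P,-]$ turns weak equivalences into bijections, so surjectivity
follows from $(i)$. Let $g_0,g_1:P\to B$ agree on $\pi_0$, and consider the simplicial
algebra
\[
C=\{(p,\gamma)\in P\times B^{\Delta^1}:\ \gamma(0)=g_0(p),\ \gamma(1)=g_1(p)\}.
\]
The projection $C\to P$ is a fibration whose kernel is the loop algebra $\Omega B$.
The map $\pi_0C\to S$ is surjective and its kernel is the image of
$\pi_0\Omega B=\pi_1B$. This kernel has square zero. Indeed, if $\alpha,\beta\in B_1$
have zero faces, then the faces of $(s_0\alpha)(s_1\beta)$ are $0$, $\alpha\beta$ and
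$0$. By $(J_2)$ there is a section $S\to\pi_0C$, and by the surjectivity already
proved it comes from a map $P\to C$. The first component of this map is a weak
equivalence $h:P\to P$, and the second is a homotopy between $g_0h$ and $g_1h$. Hence
$g_0$ and $g_1$ are homotopic.\fin

\begin{theorem}
Let $S$ be a separable Jordan algebra over a field of characteristic different from
$2$. Then $H^n(S,M)=0$ for every $S$-module $M$ and every $n\geq2$.
\end{theorem}

\pf Let $P\to S$ be a free resolution and let $\bar\bk$ be an algebraic closure of
$\bk$. Then $P\otimes\bar\bk$ is a free resolution of $S\otimes\bar\bk$, and
$\Der(P,M)$ is a direct summand of $\Der_{\bar\bk}(P\otimes\bar\bk,M\otimes\bar\bk)$.
So we may assume that $\bk=\bar\bk$. Put $B=S\ltimes K(M,n-1)$. Since $n\geq2$ we have
$\pi_0B=S$, so any two maps $P\to B$ over $S$ are homotopic by Theorem 2. The homotopy
is automatically over $S$, because $S$ is constant.\fin

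\noindent{\bf Remark 1.} Theorem 3 has no analogue for semisimple Lie algebras
$\mathfrak g$ in characteristic $0$. Their second cohomology vanishes for all
finite-dimensional modules, but $H^3(\mathfrak g,\bk)\neq0$. In particular the
cohomology of $S$ differs from that of its Tits--Kantor--Koecher Lie algebra.

\section{Relative cohomology and matrix algebras}

From now on $\bk$ is any field of characteristic different from $2$. Theorem 2 gives
more than the vanishing of cohomology: it allows one to replace a resolution of $S$ by
$S$ itself inside any larger resolution.

\begin{lemma}
Let $P\to S$ be a free resolution of a separable algebra, let $B$ be a free extension
of $P$, and let $B_S$ be its pushout along $P\to S$. Then $B\to B_S$ is a weak
equivalence.
\end{lemma}

\pf We may assume that $\bk$ is algebraically closed. Suppose first that $B=P\fr{X}$
for a vector space $X$. Then $B_S=S\fr{X}=\pi_0B$. Apply Theorem 2 $(i)$ to the
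inclusion $S\to\pi_0B$. As $B$ is cofibrant, the chain of weak equivalences is
represented by a single weak equivalence $w:B\to B^\sharp$. By Theorem 2 $(ii)$ the
restriction of $w$ to $P$ is homotopic to the composite $P\to S\to B^\sharp$. Extend
this homotopy to $B$ by keeping it constant on $X$. We see that $w$ is homotopic to a
map which factors through the constant algebra $S\fr{X}$. Hence $\pi_iB=0$ for $i>0$,
as required.

If $X$ is a simplicial vector space, $P\fr{X}\to S\fr{X}$ is the diagonal of the
bisimplicial map formed by the weak equivalences $P\fr{X_p}\to S\fr{X_p}$, so it is a
weak equivalence. The general case follows by Lemma 1, using the same weights for $B$
and for $B_S$.\fin

Let $S\to J$ be a homomorphism and let $M$ be a $J$-module. The {\sl relative
cohomology} $H^n(J/S,M)$ is the cohomology in degree $n-1$ of $\Der_S(P',M)$, where
$P'\to J$ is a cofibrant resolution among simplicial algebras under $S$, and $\Der_S$
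denotes the derivations which vanish on $S$.

\begin{theorem}
If $S$ is separable, then $H^n(J/S,M)\simeq H^n(J,M)$ for all $n\geq3$. In
characteristic $0$ this also holds for $n=2$.
\end{theorem}

\pf Let $P\to S$ be a free resolution. Factor $P\to J$ as a free extension $P\to B$
followed by a weak equivalence. Then $B$ is a free resolution of $J$, and by Lemma 7
we may take $P'=B_S$. The sequence
\[
0\to\Der_S(B_S,M)\to\Der(B,M)\to\Der(P,M)\to0
\]
is exact. By Theorem 3 its long exact sequence gives the isomorphisms for $n\geq3$,
together with an exact sequence
\[
\Der(J,M)\to\Der(S,M)\to H^2(J/S,M)\to H^2(J,M)\to0 .
\]
In characteristic $0$ every derivation $S\to M$ is a sum of commutators $[L_m,L_s]$
with $m\in M$ and $s\in S$, by the first Whitehead lemma \cite{Jac}. Such a derivation
extends to $J$.\fin

For an associative algebra $A$ we write $M_r(A)^+$ for the Jordan algebra of all
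$r\times r$ matrices over $A$, and $HH^n(A,M)$ for Hochschild cohomology. If $A$ and
$M$ have compatible involutions, we denote by $HH^n(A,M)^{\rm inv}$ the subspace fixed
by the induced involution. This involution sends a cochain $\omega$ to the cochain
\[
(x_1,\dots,x_n)\mapsto(-1)^{(n-1)(n-2)/2}\,\overline{\omega(\bar x_n,\dots,\bar x_1)} .
\]
For $A$ commutative, $D^n(A,M)$ is Andr\'e--Quillen cohomology over $\bk$, with
$D^0=\Der$.

\begin{theorem}
Let $A$ be a unital associative algebra and let $M$ be a unital $A$-bimodule. Let
$n\geq3$, or $n\geq2$ in characteristic $0$.\\
$(i)$ If $A$ and $M$ have compatible involutions and $r\geq4$, then
\[
H^n(\Her_r(A),\Her_r(M))\simeq HH^n(A,M)^{\rm inv}.
\]
$(ii)$ If $r\geq3$, then
\[
H^n(M_r(A)^+,M_r(M))\simeq HH^n(A,M).
\]
$(iii)$ If $A$ is commutative, $M$ is an $A$-module and $\mathbb A$ is the split
Albert algebra, then
\[
H^n(\mathbb A\otimes A,\mathbb A\otimes M)\simeq D^{n-1}(A,M).
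\]
\end{theorem}

\pf Let $\mathcal V$ be respectively the category of unital associative algebras with
involution, of unital associative algebras, or of unital commutative associative
algebras. Let $\Psi(A)$ be $\Her_r(A)$, $M_r(A)^+$ or $\mathbb A\otimes A$. Then
$S=\Psi(\bk)$ is separable, and $\Psi$ is a functor from $\mathcal V$ to algebras under
$S$. We claim that it has a right adjoint $\Theta$, that the unit $A\to\Theta\Psi(A)$ is
an isomorphism, and that the vector space $\Theta(C)$ is a natural direct summand of
$C$. Let $C'$ be the Peirce $1$-space of the image in $C$ of the unit of $S$. Every map
$\Psi(A)\to C$ under $S$ takes its values in $C'$.

In case $(i)$ we have $C'=\Her_r(D)$ by $(J_5)$, and $\Theta(C)=D\simeq C'_{12}$.

In case $(ii)$ we have $M_r(A)^+=\Her_r(A\times A^{\rm op})$ with the exchange
involution. Thus $C'=\Her_r(D)$, where $D$ is alternative and contains an idempotent
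$\epsilon$ with $\bar\epsilon=1-\epsilon$. The subalgebras $\epsilon D\epsilon$ and
$\bar\epsilon D\bar\epsilon$ annihilate each other. For $x,y,z\in\epsilon D\epsilon$ the
associator $(x,y,z)$ is therefore equal to $(x+\bar x,y,z)$, which is $0$. So
$\epsilon D\epsilon$ is associative. Homomorphisms of algebras with involution
$A\times A^{\rm op}\to D$ which send $(1,0)$ to $\epsilon$ correspond to unital
homomorphisms $A\to\epsilon D\epsilon$. Hence $\Theta(C)=\epsilon D\epsilon$.

In case $(iii)$ we have $C'=\mathbb A\otimes Z$ by $(J_6)$. The subspace $1\otimes Z$
consists of the elements $z$ such that $(zx)y=z(xy)$ for all $x,y\in\mathbb A$. So
every map $\mathbb A\otimes A\to C'$ under $\mathbb A$ comes from a unique homomorphism
$A\to Z$. Hence $\Theta(C)=Z\simeq C'_{11}$. This proves the claim.

It follows that $\Theta$ preserves fibrations and weak equivalences of simplicial
objects, so $\Psi$ preserves cofibrant objects. It clearly preserves weak equivalences
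too. If $F\to A$ is a free resolution in $\mathcal V$, then $\Psi(F)\to\Psi(A)$ is
therefore a cofibrant resolution under $S$. Since $\Psi$ is fully faithful and
$\Psi(A\ltimes M)=\Psi(A)\ltimes\Psi(M)$, we have
\[
\Der_S(\Psi(F),\Psi(M))=\Der_{\mathcal V}(F,M).
\]
By Theorem 4, $H^n(\Psi(A),\Psi(M))$ is the cohomology of the right-hand side in degree
$n-1$. In case $(iii)$ this is $D^{n-1}(A,M)$ by definition. In case $(ii)$ it is
$HH^n(A,M)$, because $\Der(F,M)$ is obtained from a free resolution of the bimodule
$\Omega_A=\ker(A\otimes A\to A)$ \cite{Q2}. In case $(i)$, $F$ is also a free resolution
of $A$ as an associative algebra, and $\Der_{\mathcal V}(F,M)$ is the invariant part of
$\Der(F,M)$. The involution of $\Der(F,M)$ and that of the Hochschild cochains both come
from lifts of the same involution of $\Omega_A$ to projective resolutions. So they agree
in cohomology, and the result follows since $2$ is invertible.\fin

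\noindent{\bf Remark 2.} The proof covers all coefficients. For any $\Psi(A)$-module
$\mathcal M$ one has $\Theta(\Psi(A)\ltimes\mathcal M)=A\ltimes M$ for some $M$, and by
adjunction the formulas of Theorem 5 hold with $\mathcal M$ in place of $\Psi(M)$.

\medskip
\noindent{\bf Examples.} The $18$-dimensional algebra $J=M_3(\bk[x]/(x^2))^+$ has
$H^n(J,J)\neq0$ for all $n\geq3$. In characteristic $0$, let $A$ be a smooth commutative
algebra with the trivial involution, and let $J=\Her_r(A)$ with $r\geq4$. By the
Hochschild--Kostant--Rosenberg theorem $HH^n(A,A)$ is the space of $n$-vector fields,
and the involution acts on it by $(-1)^{n-1}$. So, for $n\geq2$, $H^n(J,J)$ is
$\bigwedge^n_A\Der(A)$ if $n$ is odd and $0$ if $n$ is even.

\section{$N$-complexes and perspectives}

Let $q\in\bk$ be such that $1+q+\dots+q^{n-1}$ vanishes for $n=N$ and for no smaller
$n\geq1$. By \cite[Theorem 4]{D-V} the cosimplicial vector space $E=\Der(P,M)$ carries
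an $N$-differential $d_1$ whose generalized cohomology
$H_{(m)}=\ker d_1^m/\mathrm{Im}\,d_1^{N-m}$ is
\[
H^{Nr}_{(m)}(E,d_1)=H^{2r+1}(J,M),\qquad H^{N(r+1)-m}_{(m)}(E,d_1)=H^{2r+2}(J,M),
\]
and is zero in the other degrees. If $P$ is the cotriple resolution, this $N$-complex is
functorial, and Theorems 3 and 5 describe its higher generalized cohomology for separable
algebras and for matrix algebras. In this weak sense there is a theory with $d^3=0$ for
Jordan algebras. However, this construction works equally well for every $N$.

The suggestion of \cite{D-V} is stated informally, but it has in view a differential
which begins with the dual of the product and is then extended, as for associative and
Lie algebras. We take this to mean an $N$-complex whose term of degree $n$ consists of
$n$-linear cochains with prescribed symmetries. The first step is encouraging. Let
$1+q+q^2=0$ and put
$d(x_0\otimes\dots\otimes x_n)=\sum_{i=0}^{n-1}q^ix_0\otimes\dots\otimes
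x_ix_{i+1}\otimes\dots\otimes x_n$. For any commutative product one finds
\[
d^3(x\otimes x\otimes y\otimes x)=(x^2y)x-x^2(yx),
\]
which is the Jordan identity. Nevertheless such a construction cannot give the
cohomology $H^n(J,M)$ in all degrees. The proof uses the inversion of generating series,
as in the test for Koszulness of Ginzburg and Kapranov \cite{GK}.

\begin{proposition}
Let $\bk$ be of characteristic $0$. Let $1\leq n_1<n_2<\cdots$ be integers, let $V_i$ be
a finite-dimensional representation of the symmetric group $\Sg_{n_i}$, and put
$C^i(J)=(V_i\otimes_{\Sg_{n_i}}J^{\otimes n_i})^*$. There is no differential
$C^i(J)\to C^{i+1}(J)$, natural in $J$, such that for every free algebra $F$ the
cohomology of $C(F)$ is naturally isomorphic to $(F/F^2)^*$ in one fixed degree and is
zero in the others.
\end{proposition}

\pf Suppose that there is one. Let $F$ be free on $x_1,\dots,x_n$, and let $\theta$ be
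the automorphism which multiplies the $x_j$ by distinct primes. The space $C^i(F)$ is the
product of its multihomogeneous components, on which $\theta$ acts by distinct scalars.
So the multilinear components form a direct summand of the complex. The cohomology of
this summand is one-dimensional for $n=1$ and zero for $n>1$.

Let $j_n$ be the dimension of the multilinear part of $F$ and put
\[
\chi(u)=\sum_{n\geq1}j_n\frac{u^n}{n!},\qquad
\gamma(u)=\sum_{i\geq1}(-1)^{i-1}\dim V_i\,\frac{u^{n_i}}{n_i!}.
\]
Taking Euler characteristics we get $\gamma(\chi(u))=\pm u$. It is known that
$j_1,\dots,j_6$ are $1,1,3,11,55,330$, see \cite{DH}. Hence
\[
\chi(u)=u+\tfrac12u^2+\tfrac12u^3+\tfrac{11}{24}(u^4+u^5+u^6)+\cdots,
\]
and inversion gives
\[
\pm\gamma(u)=u-\tfrac12u^2+\tfrac16u^4-\tfrac1{12}u^5-\tfrac1{48}u^6+\cdots .
\]
Thus $5$ and $6$ both occur among the $n_i$, necessarily as consecutive terms. The
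corresponding coefficients should then have opposite signs, which is not the case.\fin

For a free algebra $F$ and the trivial module $\bk$ one has $H^1(F,\bk)=(F/F^2)^*$ and
$H^n(F,\bk)=0$ for $n\geq2$. Given a natural $N$-complex of multilinear forms, the
ordinary complexes $C_{m,p}$ of \cite{D-V}, whose differentials are alternately $d^m$ and
$d^{N-m}$, all have the shape considered in Proposition 1. So none of them computes the
cohomology of Jordan algebras, for $N=3$ or for any other $N$.

Several questions are not settled here. We do not know whether $H^n(J,M)$ is
finite-dimensional whenever $J$ and $M$ are, although Theorem 5 shows this for the
algebras to which it applies. We do not know whether Jordan cohomology can be computed by
a natural complex each of whose terms involves multilinear maps in finitely many
different numbers of variables; Proposition 1 does not exclude this. Finally, the case of
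quadratic Jordan algebras in characteristic $2$ remains to be treated.

\begin{thebibliography}{Jac2}

\bibitem[Alb]{Alb} A.A. Albert.
\newblock The Wedderburn principal theorem for Jordan algebras.
\newblock {\sl Ann. of Math.\/ \bf 48} (1947) 1--7.

\bibitem[BB]{BB} M. Barr, J. Beck.
\newblock Homology and standard constructions.
\newblock {\sl Lecture Notes in Math.\/ \bf 80}, Springer 1969, 245--335.

\bibitem[CR]{CR} C.-H. Chu, B. Russo.
\newblock Cohomology of Jordan triples via Lie algebras.
\newblock arXiv:1512.03347.

\bibitem[Coll]{Coll} V.E. Coll, Jr.
\newblock Deformations of Jordan algebras via the Jordan defect: an explicit
low-degree deformation complex.
\newblock arXiv:2512.19975.

\bibitem[DH]{DH} V. Dotsenko, I.R. Hentzel.
\newblock On the conjecture of Kashuba and Mathieu about free Jordan algebras.
\newblock arXiv:2507.00437.

\bibitem[D-V]{D-V} M. Dubois-Violette.
\newblock $d^N=0$.
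\newblock q-alg/9710021. Published as: $d^N=0$: generalized homology.
{\sl K-Theory\/ \bf 14} (1998) 371--404.

\bibitem[Ger]{Ger} M. Gerstenhaber.
\newblock A uniform cohomology theory for algebras.
\newblock {\sl Proc. Nat. Acad. Sci. U.S.A.\/ \bf 51} (1964) 626--629.

\bibitem[GK]{GK} V. Ginzburg, M. Kapranov.
\newblock Koszul duality for operads.
\newblock {\sl Duke Math. J.\/ \bf 76} (1994) 203--272.

\bibitem[Gla]{Gla} N.D. Glassman.
\newblock Cohomology of nonassociative algebras.
\newblock {\sl Pacific J. Math.\/ \bf 33} (1970) 617--634.
Cohomology of Jordan algebras. {\sl J. Algebra\/ \bf 15} (1970) 167--194.

\bibitem[Jac]{Jac} N. Jacobson.
\newblock Structure and representations of Jordan algebras.
\newblock Amer. Math. Soc. Colloquium Publications 39, 1968.

\bibitem[Jac2]{Jac2} N. Jacobson.
\newblock A Kronecker factorization theorem for Cayley algebras and the
exceptional simple Jordan algebra.
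\newblock {\sl Amer. J. Math.\/ \bf 76} (1954) 447--452.

\bibitem[KM]{KM} I. Kashuba, O. Mathieu.
\newblock On the free Jordan algebras.
\newblock {\sl Adv. Math.\/ \bf 383} (2021) 107690.

\bibitem[Pen]{Pen} A.J. Penico.
\newblock The Wedderburn principal theorem for Jordan algebras.
\newblock {\sl Trans. Amer. Math. Soc.\/ \bf 70} (1951) 404--420.

\bibitem[Q1]{Q1} D. Quillen.
\newblock Homotopical algebra.
\newblock {\sl Lecture Notes in Math.\/ \bf 43}, Springer 1967.

\bibitem[Q2]{Q2} D. Quillen.
\newblock On the (co-)homology of commutative rings.
\newblock {\sl Proc. Sympos. Pure Math.\/ \bf 17} (1970) 65--87.

\bibitem[Ram]{Ram} M. Ramzi.
\newblock Separability in homotopical algebra.
\newblock arXiv:2305.17236.

\end{thebibliography}
\end{document}
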